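\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}

\newcommand\RR{{\mathbb R}}
\newcommand\CC{{\mathbb C}}
\newcommand\cA{{\mathcal A}}
\newcommand\cB{{\mathcal B}}
\newcommand\cC{{\mathcal C}}
\newcommand\cF{{\mathcal F}}
\newcommand\cM{{\mathcal M}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title[Two cutoffs and the Dirac equations of the Fourier transform]
{Two cutoffs and the Dirac equations\\ of the Fourier transform}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Burnol showed that the structure functions of the Sonine spaces of the
cosine and sine transforms solve a Dirac system whose coefficient is
given by Fredholm determinants of Dirichlet kernels. We give a short
proof. A function and its transform are truncated at two independent
points. Moving one point is a perturbation of rank one, and by dilation
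invariance moving both amounts to moving one twice as far. This remark
yields the system and the determinant identities together. We also prove
the isometric expansion and the scattering formulae announced by Burnol.
\end{abstract}

\maketitle

\section{Abridged version}

The Fredholm determinants of the even and odd Dirichlet kernels
\begin{equation}\label{eq:dirichlet}
D_a(x,y)=\frac{\sin(2\pi a^2(x-y))}{\pi(x-y)}\pm
\frac{\sin(2\pi a^2(x+y))}{\pi(x+y)},\qquad 0<x,y<1,
\end{equation}
were related by Dyson \cite{dyson} to inverse scattering on a half-line.
Fix the parity and put $d(u)=\det(1-D_a)$, $a=e^u$. Burnol \cite{B03}
found that $d$ also provides the coefficient of a Dirac system on the
whole line,
\begin{equation}\label{eq:dirac}
\alpha'=-\mu\alpha-\gamma\beta,\qquad \beta'=\mu\beta+\gamma\alpha,
\end{equation}
where $\mu^2=-(\log d)''$. For every complex $\gamma$, this system is
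solved by the structure functions of the Sonine spaces of de~Branges
\cite{dB}, which consist of the functions vanishing on $(0,a)$ together
with their cosine (resp.\ sine) transform. These are Theorems 1 and 2 of
\cite{B03}, and they keep their numbers below.

The argument of \cite{B03} starts from the solutions $\phi_a^\pm(x)$ of
two integral equations and derives a system of partial differential
equations in $a$ and $x$. A conservation law for that system, compared
with a second trace formula, gives $\mu^2$. The system is then carried
through the Fourier and Mellin transforms of tempered distributions, by
means of a general theorem stated in \cite{B02}. A detailed account, for
the kernel $J_0(2\sqrt{xy})$, is in \cite{B06}. Suzuki \cite{S19,S20}
has streamlined the method and extended it widely; his proofs also go
through partial differential equations for the solutions of the
integral equations.

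Here we never differentiate in $x$, and we need no integration by parts,
no conservation law and no Mellin theory of distributions. We truncate a
function at $e^u$ and its transform at $e^v$, and keep track only of two
boundary values. Their variation with one cutoff is given by
\eqref{eq:vary}, and a dilation changes $(u,v)$ into $(u-h,v+h)$. For one
right-hand side these two facts give \eqref{eq:dirac}, and for another
they give $\mu^2=-(\log d)''$. Sections \ref{sec:sys}--\ref{sec:AB}
contain the whole proof, for both transforms at once. Section
\ref{sec:comp} proves the complements announced in \cite{B03}. Beyond
elementary analysis we use classical Fredholm theory and, in the last
section, Weyl's alternative.

The theorems, and the objects $\phi_a^\pm$, $A_a$, $B_a$, are Burnol's;
only the route is proposed as new, and its ingredients have a history.
The variation of a resolvent with an endpoint goes back to Krein and
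Bellman. Krein combined it with a symmetry of difference kernels to
obtain his differential systems (see \cite{GK,denisov}). That only the
product of a time limit and a band limit matters is familiar from
\cite{SP}. The system \eqref{eq:two} with equal cutoffs appears in
\cite{B02}, and Marchenko equations with two parameters are the tool of
inverse scattering for nonstationary Dirac systems (see \cite{NT}). The
use of the Gaussian in Section \ref{sec:AB} is Riemann's.

\section{A differential system}\label{sec:sys}

Let $\epsilon=0$ and $k(x)=2\cos 2\pi x$, or $\epsilon=1$ and
$k(x)=2\sin 2\pi x$. From now on the sign $\pm$ is unrelated to this
choice. The transform $\cF w(x)=\int_0^\infty k(xy)w(y)\,dy$ is
self-adjoint and unitary on $L^2(0,\infty)$. Let $P_a$ be multiplication
by the indicator of $(0,a)$, and $F_a=P_a\cF P_a$. The compact operator
$P_a\cF P_b$ has norm less than $1$. Otherwise some nonzero function
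supported in $[0,b]$ would have a transform both entire and supported in
$[0,a]$.

For \emph{cutoffs} $a=e^u$, $b=e^v$ and \emph{data} $(p,q)$, consider
\begin{equation}\label{eq:two}
f+\cF P_b\,g=p,\qquad g+\cF P_a f=q .
\end{equation}
On $C[0,N]^2$, $N>a,b$, the left side is the identity plus a compact
operator which is norm-continuous in $(a,b)$. It is injective because
$\|P_a\cF P_b\|<1$. So it has an inverse, norm-continuous in $(a,b)$.
We also allow data which are continuous on $(0,\infty)$ and merely
integrable near $0$. There is a unique solution in that class, since
$(f-p,g-q)$ has to solve \eqref{eq:two} with the continuous data
$(-\cF P_bq,-\cF P_ap)$. The \emph{boundary values} of the solution are
\[
X(u,v)=\sqrt a\,f(a),\qquad Y(u,v)=\sqrt b\,g(b).
\]
We write $m(u,v)$ and $\sigma(u,v)$ for the boundary values $X$ and $Y$
belonging to the particular data $(\sqrt b\,k(b\,\cdot),0)$.

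\subsection*{Dilation}
Let $T_hw(x)=e^{h/2}w(e^hx)$. Then $T_h\cF=\cF T_{-h}$ and
$T_hP_a=P_{ae^{-h}}T_h$. Hence $(T_hf,T_{-h}g)$ solves \eqref{eq:two} at
$(u-h,v+h)$ with data $(T_hp,T_{-h}q)$, and it has the same boundary
values as $(f,g)$. Since $T_h$ changes $\sqrt b\,k(b\,\cdot)$ into the
same expression with $be^h$ in place of $b$, the functions $m$ and
$\sigma$ depend only on $u+v$.

\subsection*{Moving one cutoff}
We claim that
\begin{equation}\label{eq:vary}
\begin{aligned}
\partial_vX&=-mY&&\text{if the data do not depend on }b,\\
\partial_uY&=-mX&&\text{if the data do not depend on }a.
\end{aligned}
\end{equation}
Subtract the solution $(f,g)$ at $(a,b)$ from the solution at $(a,b')$.
The difference solves \eqref{eq:two} at $(a,b')$ with data
$\bigl(-\int_b^{b'}k(\cdot\,y)g(y)\,dy,\,0\bigr)$. Divided by
$\log(b'/b)$, these data tend in $C[0,N]^2$ to
$-Y\cdot(\sqrt b\,k(b\,\cdot),0)$ as $b'\to b$. This proves the first
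formula. The second follows by exchanging the two equations, because
$m(v,u)=m(u,v)$.

\subsection*{Equal cutoffs}
When $a=b$, the function $w=f\pm g$ is the unique solution of
\begin{equation}\label{eq:one}
w\pm\cF P_aw=r
\end{equation}
with $r=p\pm q$. Let $\phi_a^\pm$ be the solution for $r=k(a\,\cdot)$.
(In the sine case it is called $\psi_a^\pm$ in \cite{B03}.) It is
continuous in $(a,x)$, and \eqref{eq:one} shows that it is bounded on
$x\ge0$, locally uniformly in $a$. For any $r$ we have
$w(a)=r(a)\mp\int_0^ak(ax)w(x)\,dx$. Substituting
$k(a\,\cdot)=\phi_a^\pm\pm\cF P_a\phi_a^\pm$ and using the symmetry of
the kernel, we get
\begin{equation}\label{eq:V}
w(a)=V^\pm r(a),\qquad\text{where}\quad
V^\pm r(a)=r(a)\mp\int_0^a\phi_a^\pm(x)r(x)\,dx .
\end{equation}
For the data defining $m$ and $\sigma$ we have
$f\pm g=\sqrt a\,\phi_a^\pm$. Thus
\begin{equation}\label{eq:mu}
\begin{aligned}
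2m(u,u)&=a\phi_a^+(a)+a\phi_a^-(a)=:\mu(u),\\
2\sigma(u,u)&=a\phi_a^+(a)-a\phi_a^-(a).
\end{aligned}
\end{equation}

\subsection*{The system}
Take the data $(x^{-s},0)$, where $s=\frac12+i\gamma$ and $\Re s<1$.
Since $T_h$ multiplies $x^{-s}$ by $e^{-i\gamma h}$, dilation gives
\[
X(u+h,u+h)=e^{-i\gamma h}X(u,u+2h),\qquad
Y(u+h,u+h)=e^{i\gamma h}Y(u+2h,u).
\]
Differentiate at $h=0$ and use \eqref{eq:vary}. Along the diagonal,
\[
X'=-i\gamma X-\mu Y,\qquad Y'=i\gamma Y-\mu X .
\]
Equivalently, \emph{the pair $(J_s^+,iJ_s^-)$ solves \eqref{eq:dirac}},
where $J_s^\pm(u)=(X\pm Y)(u,u)$. By \eqref{eq:V},
\begin{equation}\label{eq:jost}
J_s^\pm(u)=e^{-i\gamma u}\mp\sqrt a\int_0^a\phi_a^\pm(x)x^{-s}\,dx .
\end{equation}

\section{The Fredholm determinants}

Put $\tau_\pm(u)=\det(1\pm F_a)$. After rescaling to $(0,1)$, the
operator $F_a$ has kernel $a\,k(a^2xy)$, and $F_a^2$ has kernel
\eqref{eq:dirichlet} with sign $(-1)^\epsilon$. So $d=\tau_+\tau_-$, and
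$\tau_\pm$ are entire functions of $a$, equal to $1$ at $a=0$. They are
positive for $a>0$, as $\|F_a\|<1$. We recall the classical formula
\begin{equation}\label{eq:fredholm}
(\log\tau_\pm)'=\pm a\phi_a^\pm(a).
\end{equation}
Indeed, differentiating Fredholm's series term by term in the endpoint
$a$ gives the series of the first minor at $(a,a)$. The first minor
divided by the determinant is the resolvent kernel, whose value at
$(x,a)$ is $\pm\phi_a^\pm(x)$.

By \eqref{eq:mu} and \eqref{eq:fredholm}, $\mu=(\log(\tau_+/\tau_-))'$
and $(\log d)'=2\sigma(u,u)$. The data defining $\sigma$ do not depend on
$a$, so \eqref{eq:vary} gives $\partial_u\sigma=-m^2$. Since
$\sigma(u+h,u+h)=\sigma(u+2h,u)$, we conclude that
\[
(\log d)''=-4m(u,u)^2=-\mu^2 .
\]
Adding and subtracting $\mu'$, we obtain:

\begin{theorem}\label{thm:1}
For the cosine and for the sine transform, the function
$\mu(u)=a\phi_a^+(a)+a\phi_a^-(a)$, $a=e^u$, satisfies on $\RR$
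\[
\mu=\frac{d}{du}\log\frac{\det(1+F_a)}{\det(1-F_a)},\qquad
\mu^2=-\frac{d^2}{du^2}\log\det(1-D_a),
\]
\[
\mu^2\mp\mu'=-2\frac{d^2}{du^2}\log\det(1\pm F_a).
\]
\end{theorem}

The symbol $\sqrt{-(\log d)''}$ in \cite{B03} stands for this function
$\mu$.

\section{The Mellin transforms of $A_a$ and $B_a$}\label{sec:AB}

Burnol's distributions, of parity $\epsilon$ and read on the half-line,
are
\[
A_a=\frac{\sqrt a}2\,(\cF\phi_a^++\phi_a^+),\qquad
B_a=\frac{i\sqrt a}2\,(\cF\phi_a^--\phi_a^-).
\]
The equation defining $\phi_a^\pm$ says that $\phi_a^\pm=\cF\nu_a^\pm$,
where $\nu_a^\pm=\delta_a\mp P_a\phi_a^\pm$ is a finite measure on
$[0,a]$. So $A_a=C_a^+$ and $B_a=iC_a^-$, with
\begin{equation}\label{eq:C}
C_a^\pm=\frac{\sqrt a}2\,(\nu_a^\pm\pm\cF\nu_a^\pm)
=\frac{\sqrt a}2\,\bigl(\delta_a\pm(1-P_a)\phi_a^\pm\bigr).
\end{equation}
This is a point mass at $a$ plus a bounded density on $(a,\infty)$. For
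$\Re s>1$ the completed Mellin transforms are therefore absolutely
convergent integrals:
\[
\cA^s(u)=\Gamma_\epsilon(s)\int x^{-s}\,dA_a,\qquad
\cB^s(u)=\Gamma_\epsilon(s)\int x^{-s}\,dB_a,
\]
where $\Gamma_\epsilon(s)=\pi^{-(s+\epsilon)/2}\,\Gamma((s+\epsilon)/2)$.

Let $G_t(x)=2(tx)^\epsilon e^{-\pi t^2x^2}$. Then
\begin{equation}\label{eq:gauss}
\cF G_t=t^{-1}G_{1/t},\qquad
\int_0^\infty G_t(x)\,t^{s-1}\,dt=\Gamma_\epsilon(s)x^{-s}\quad(\Re s>0).
\end{equation}
Put
\begin{equation}\label{eq:theta}
\theta_a^\pm(t)=\int G_t\,dC_a^\pm
=\frac{\sqrt a}2\int\bigl(G_t\pm t^{-1}G_{1/t}\bigr)\,d\nu_a^\pm .
\end{equation}
The first expression decreases faster than any power as $t\to\infty$,
locally uniformly in $a$. The second shows that
$\theta_a^\pm(1/t)=\pm t\,\theta_a^\pm(t)$, so the decrease is as fast
when $t\to0$. Hence
\[
\cC_s^\pm(u)=\int_0^\infty\theta_a^\pm(t)\,t^{s-1}\,dt
\]
is entire in $s$ and continuous in $(s,u)$, and
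$\cC^\pm_{1-s}=\pm\cC^\pm_s$. Now apply Fubini's theorem and
\eqref{eq:gauss} to each expression in \eqref{eq:theta}. For $\Re s>1$
the first gives $(\cA^s,\cB^s)=(\cC_s^+,i\cC_s^-)$, which continues
$\cA^s$ and $\cB^s$ to the whole plane. For $0<\Re s<1$ the second gives
\begin{equation}\label{eq:split}
\cC_s^\pm=\tfrac12\bigl(\Gamma_\epsilon(s)J_s^\pm\pm
\Gamma_\epsilon(1-s)J_{1-s}^\pm\bigr),
\end{equation}
because $J_s^\pm=\sqrt a\int x^{-s}\,d\nu_a^\pm$.

Changing $s$ into $1-s$ changes $\gamma$ into $-\gamma$, so
$(J_{1-s}^+,-iJ_{1-s}^-)$ solves \eqref{eq:dirac}, as does
$(J_s^+,iJ_s^-)$. By \eqref{eq:split}, $(\cA^s,\cB^s)$ solves
\eqref{eq:dirac} for $0<\Re s<1$. Integrated between two values of $u$,
the system is a pair of identities between entire functions of $s$, so it
holds for every $s$. Differentiating once more and using Theorem
\ref{thm:1}, we have proved:

\begin{theorem}\label{thm:2}
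For the cosine and for the sine transform, $\cA^s(u)$ and $\cB^s(u)$ are
entire in $s$. For all $s=\frac12+i\gamma\in\CC$ and $u\in\RR$,
\[
\frac{d}{du}\cA^s=-\gamma\cB^s-\mu\cA^s,\qquad
\frac{d}{du}\cB^s=\gamma\cA^s+\mu\cB^s .
\]
Consequently $\cA^s$ (upper sign) and $\cB^s$ (lower sign) solve
\begin{equation}\label{eq:schrod}
-y''-2\Bigl(\frac{d^2}{du^2}\log\det(1\pm F_a)\Bigr)y=\gamma^2y .
\end{equation}
\end{theorem}

\section{Complements}\label{sec:comp}

\subsection*{The isometric expansion}
The operator $V^\pm$ of \eqref{eq:V} is the identity plus a Volterra
operator with locally bounded kernel, so it is invertible on each
$L^2(0,c)$. Let $r$ be real and continuous on $[0,\infty)$, and let $w_a$
solve \eqref{eq:one}. The subtraction that proved \eqref{eq:vary} gives
$\partial_aw_a=\mp w_a(a)\phi_a^\pm$ in $C[0,N]$. With \eqref{eq:V},
\[
\frac{d}{da}\int_0^aw_a\,r\,dx
=w_a(a)\Bigl(r(a)\mp\int_0^a\phi_a^\pm r\,dx\Bigr)=(V^\pm r(a))^2 .
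\]
Integrating, and extending by density to complex $r\in L^2(0,c)$, we get
the triangular factorization (compare \cite{GK})
\begin{equation}\label{eq:factor}
\langle(1\pm F_c)^{-1}r,r\rangle=\int_0^c|V^\pm r|^2\,da .
\end{equation}

Let $H^\pm$ be the eigenspace of $\cF$ for the eigenvalue $\pm1$. As in
\cite{B02}, consider $E_cr=(1\pm\cF)(1\pm F_c)^{-1}r\in H^\pm$ for
$r\in L^2(0,c)$. It agrees with $r$ on $(0,c)$, and
$\langle E_cr,f\rangle=2\langle(1\pm F_c)^{-1}r,f\rangle$ for all
$f\in H^\pm$. So $E_cr$ is orthogonal to the elements of $H^\pm$
vanishing on $(0,c)$, and by \eqref{eq:factor}
\begin{equation}\label{eq:E}
\|E_cr\|^2=2\int_0^c|V^\pm r|^2\,da .
\end{equation}
Given $f\in H^\pm$, the difference $e=f-E_cP_cf$ vanishes on $(0,c)$.
Hence $\|e\|^2=\langle e,f\rangle\le\|e\|\,\|(1-P_c)f\|$, and $e\to0$ as
$c\to\infty$. It follows that $\|f\|^2=2\int_0^\infty|V^\pm f|^2\,da$.
Comparing this with \eqref{eq:E} for $f=E_cr$, we see that $V^\pm E_cr$
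vanishes beyond $c$. On $(0,c)$ it equals $V^\pm r$, which is arbitrary.
Therefore $\sqrt2\,V^\pm$ is unitary from $H^\pm$ onto $L^2(0,\infty)$.

Write $f\in L^2(0,\infty)$ as $f^++f^-$ with $f^\pm\in H^\pm$, and set
\[
\alpha(u)=2\sqrt a\,V^+f^+(a),\qquad
\beta(u)=-2i\sqrt a\,V^-f^-(a).
\]
Then $f\mapsto(\alpha,\beta)$ is unitary onto $L^2(\RR;\CC^2;du/2)$.
Since $V^\pm$ is invertible on $L^2(0,c)$, this map takes the Sonine
space $K_c=\{f:P_cf=P_c\cF f=0\}$ onto the pairs supported in
$[\log c,\infty)$.

For $f\in K_c$ let $\Theta_f(t)=\int fG_t\,dx=t^{-1}\Theta_{\cF f}(1/t)$.
By the Cauchy--Schwarz inequality on $(c,\infty)$, $\Theta_f$ decreases
faster than any power at $\infty$ and at $0$, with bounds proportional to
$\|f\|$. So $\cM f(s)=\int_0^\infty\Theta_f(t)t^{s-1}\,dt$ is entire, and
for each $s$ it is a bounded functional of $f\in K_c$. By
\eqref{eq:gauss} it equals $\Gamma_\epsilon(s)\widehat f(s)$, where
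$\widehat f(s)=\int f(x)x^{-s}\,dx$, for $\Re s>\frac12$, and hence in
the $L^2$ sense on the critical line.

Equation \eqref{eq:theta} reads
$\theta_a^\pm(t)=\sqrt a\,V^\pm G_t^\pm(a)$, where $G_t^\pm$ is the
component of $G_t$ in $H^\pm$. Unitarity thus gives
$\Theta_f=\int(\alpha\,\theta_a^++i\beta\,\theta_a^-)\,du$. When
$(\alpha,\beta)$ has compact support, we may integrate this against
$t^{s-1}dt$:
\begin{equation}\label{eq:iso}
\cM f(s)=\int_\RR\bigl(\cA^s(u)\alpha(u)+\cB^s(u)\beta(u)\bigr)\,du .
\end{equation}
The left side is bounded on $K_c$. So $\cA^s$ and $\cB^s$ belong to
$L^2(\log c,\infty)$ for every $s$, and \eqref{eq:iso} holds on all of
$K_c$. The reproducing kernel of $\cM K_c$, with the norm of $K_c$, is
then
\[
2\int_{\log c}^\infty\bigl(\cA^s\overline{\cA^z}
+\cB^s\overline{\cB^z}\bigr)\,du,\qquad
s=\tfrac12+i\gamma,\quad z=\tfrac12+i\eta .
\]
By Theorem \ref{thm:2}, the integrand times $\gamma-\bar\eta$ is the
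derivative of $\cB^s\overline{\cA^z}-\cA^s\overline{\cB^z}$. This function
and its derivative are integrable near $+\infty$, so it tends to $0$
there. Together with Plancherel's theorem for $f\mapsto\widehat f$, this
proves:

\begin{theorem}
The right side of \eqref{eq:iso} extends to a unitary map from
$L^2(\RR;\CC^2;du/2)$ onto $L^2$ of the critical line with the measure
$|\Gamma_\epsilon(s)|^{-2}\,|ds|/2\pi$. It takes the pairs supported in
$[\log c,\infty)$ onto $\cM K_c$. The reproducing kernel of this space is
\[
2\,\frac{\cA^s\,\overline{\cB^z}-\cB^s\,\overline{\cA^z}}{\gamma-\bar\eta}
\,\bigg|_{u=\log c},
\]
that is, $\cA$ and $\cB$ are its structure functions.
\end{theorem}

As $\theta_a^\pm$ is real and $\cC_{1-s}^\pm=\pm\cC_s^\pm$, both $\cA^s$
and $\cB^s$ are real on the critical line. So real pairs correspond to
real functions, which is the form given in \cite{B03}.

\subsection*{Scattering}
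The potentials in \eqref{eq:schrod} are $O(e^u)$ at $-\infty$, because
$\tau_\pm$ are analytic in $a$ and nonzero at $a=0$. For $a<\frac12$,
\eqref{eq:one} gives $|\phi_a^\pm|\le2/(1-2a)$. So by \eqref{eq:jost}
$J_s^\pm(u)=e^{-i\gamma u}(1+O(e^u))$ as $u\to-\infty$, and $J_s^\pm$ is
the Jost solution of \eqref{eq:schrod}.

At $+\infty$ we use Weyl's alternative \cite[Ch.~9, Thm.~2.1]{CL}: if all
solutions are square integrable near $+\infty$ for one value of the
spectral parameter, the same is true for every value. For $\gamma=0$,
equation \eqref{eq:schrod} has the solutions $y=\exp(\mp\int_0^u\mu)$ and
$y\rho$, where $\rho=\int_0^uy^{-2}$. Since $(y\rho)^2=\rho^2/\rho'$,
\[
(U-1)^2\le\int_1^U(y\rho)^2\,du\int_1^U\frac{\rho'}{\rho^2}\,du
\le\frac1{\rho(1)}\int_1^U(y\rho)^2\,du\qquad(U>1),
\]
and $y\rho$ is not square integrable. Hence, for every $\gamma$, the
solutions that are square integrable near $+\infty$ form a space of
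dimension at most one. We know that $\cC_s^\pm$ belongs to it, and
\eqref{eq:split} gives its behaviour at $-\infty$:

\begin{theorem}
Let $\gamma\ne0$ be real, $s=\frac12+i\gamma$ and
$\chi(s)=\Gamma_\epsilon(1-s)/\Gamma_\epsilon(s)$. Up to a constant
factor, the only solution of \eqref{eq:schrod} that is square integrable
near $+\infty$ is
\[
J_s^\pm(u)\pm\chi(s)J_{1-s}^\pm(u)
=e^{-i\gamma u}\pm\chi(s)e^{i\gamma u}+O(e^u)\qquad(u\to-\infty).
\]
The scattering matrix of \eqref{eq:schrod} is therefore $\pm\chi(s)$.
\end{theorem}

The relation $\Theta_{\cF f}(t)=t^{-1}\Theta_f(1/t)$ gives
$\widehat{\cF f}(s)=\chi(s)\widehat f(1-s)$. So $\chi$ is the Mellin
multiplier of the cosine or sine transform, as stated in \cite{B03}.
That Note also mentions the exponential growth of the potentials at
$+\infty$, which belongs to the asymptotic theory of the determinants.
We have neither used nor reproved it.

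\begin{thebibliography}{99}

\bibitem{dB} L.~de~Branges, \emph{Self-reciprocal functions},
J. Math. Anal. Appl. \textbf{9} (1964), 433--457.

\bibitem{B02} J.-F.~Burnol, \emph{Sur les ``espaces de Sonine''
associ\'es par de~Branges \`a la transformation de Fourier},
C. R. Acad. Sci. Paris, Ser.~I \textbf{335} (2002), 689--692.

\bibitem{B03} J.-F.~Burnol, \emph{Des \'equations de Dirac et de
Schr\"odinger pour la transformation de Fourier},
C. R. Acad. Sci. Paris, Ser.~I \textbf{336} (2003), 919--924;
arXiv:math/0302102.

\bibitem{B06} J.-F.~Burnol, \emph{Scattering, determinants,
hyperfunctions in relation to $\Gamma(1-s)/\Gamma(s)$},
arXiv:math/0602425.

\bibitem{CL} E.~A.~Coddington and N.~Levinson, \emph{Theory of ordinary
differential equations}, McGraw-Hill, 1955.

\bibitem{denisov} S.~A.~Denisov, \emph{Continuous analogs of polynomials
orthogonal on the unit circle. Krein systems}, arXiv:0908.4049.

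\bibitem{dyson} F.~J.~Dyson, \emph{Fredholm determinants and inverse
scattering problems}, Comm. Math. Phys. \textbf{47} (1976), 171--183.

\bibitem{GK} I.~C.~Gohberg and M.~G.~Krein, \emph{Theory and applications
of Volterra operators in Hilbert space}, Transl. Math. Monogr.
\textbf{24}, Amer. Math. Soc., 1970.

\bibitem{NT} L.~P.~Nizhnik and V.~G.~Tarasov, \emph{The inverse
nonstationary scattering problem for a hyperbolic system of equations},
Dokl. Akad. Nauk SSSR \textbf{233} (1977), 300--303.

\bibitem{SP} D.~Slepian and H.~O.~Pollak, \emph{Prolate spheroidal wave
functions, Fourier analysis and uncertainty I},
Bell System Tech. J. \textbf{40} (1961), 43--63.

\bibitem{S19} M.~Suzuki, \emph{An inverse problem for a class of lacunary
canonical systems with diagonal Hamiltonian}, arXiv:1907.07838.

\bibitem{S20} M.~Suzuki, \emph{Chains of reproducing kernel Hilbert
spaces generated by unimodular functions}, arXiv:2012.11121.

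\end{thebibliography}

\end{document}
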